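\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\R{\mathbb{R}}
\def\O{{\Omega}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\jp}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Shape optimisation of all the solenoidal Maxwell eigenvalues\\ in mean-convex cavities}
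\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henrot, Mazari-Fouquer, Privat and Stantejsky proved that the product of the perimeter and the first Maxwell eigenvalue has a positive infimum among convex cavities of $\R^3$. We treat every eigenvalue, in the larger class of mean-convex cavities. We show that $\Per(\O)\lambda_k(\O)\geq k^{2/3}/10$ for all $k$, and that the infimum equals $(324\pi^5)^{1/3}k^{2/3}+O(k^{1/3})$. No negative lower bound on the mean curvature can replace mean convexity. Among convex cavities an optimal shape exists for all $k\geq13$, and the optimal shapes converge to a ball. The main step is a bound on the number of eigenvalues in terms of volume and perimeter alone. It comes from a monotonicity formula in which the electric energy behaves like the area of a surface.
\end{abstract}

\tableofcontents

\section{Introduction}
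\subsection{Scope of the paper}
Under a perimeter constraint, the eigenvalues of a perfectly conducting cavity can be arbitrarily small \cite{KLZ}. This remains true for any finite number of eigenvalues, and for topological balls close to the round one \cite{LPS}. The main theorem of \cite{HMPS} says that convexity prevents this degeneracy for the first eigenvalue.

We strengthen that theorem in three ways. We bound the whole spectrum, we find the asymptotically optimal constant, and we assume only that the mean curvature is non-negative. The proof in \cite{HMPS} classifies the Hausdorff limits of convex sets. There is no such classification for mean-convex cavities, which may have any genus and any number of thin sheets and tubes, on unrelated scales. Our estimates therefore have to hold without any control of the boundary other than its area.

\subsection{Notations}
\begin{itemize}
\item $|\O|$, $\Per(\O)$ and $\n$ are the volume, the perimeter and the outer normal of $\O\subset\R^3$. The mean curvature $H$ is the sum of the principal curvatures, and is positive for a ball.
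\item $\mathcal C$ is the class of nonempty bounded open convex sets. $\mathcal M$ is the class of bounded $C^2$ domains with $H\geq0$.
\item $d(x):=\operatorname{dist}(x,\R^3\setminus\O)$ and $\jp x:=(1+|x|^2)^{1/2}$. The $L^2$ norm is written $\|\cdot\|$.
\item $\lambda_k^\Dir$ is the $k$-th Dirichlet eigenvalue of the scalar Laplacian.
\item $C,c>0$ are universal constants, unless stated otherwise.
\end{itemize}

\subsection{The Maxwell eigenvalues}
For a bounded Lipschitz domain, put
$$\mathbf X_N(\O):=\mathbf H_0(\curl;\O)\cap\mathbf H(\div;\O),\qquad \mathcal S(\O):=\{\E\in\mathbf X_N(\O):\div\E=0\}.$$
The Maxwell eigenvalues $0\leq\lambda_1(\O)\leq\lambda_2(\O)\leq\cdots$ are those of the form $\|\curl\E\|^2$ on $\mathcal S(\O)$. We fix real orthonormal eigenfields $\E_k$. They solve $-\Delta\E_k=\lambda_k\E_k$ in $\O$, and
\begin{equation}\label{eq:weak}
\int_\O\curl\E_k\cdot\curl\F=\lambda_k\int_\O\E_k\cdot\F\qquad\text{for all }\F\in\mathbf H_0(\curl;\O).
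\end{equation}
Let $\mathcal E_\lambda$ be the span of the $\E_k$ with $\lambda_k\leq\lambda$, and let $N_\O(\lambda):=\dim\mathcal E_\lambda$.

We use the following facts \cite[Lemma 2.11, Theorems 2.12 and 2.17]{ABDG}. If $\O$ is $C^2$, then $\mathbf X_N(\O)\subset H^1$ and
\begin{equation}\label{eq:gaffney}
\q(\E):=\|\curl\E\|^2+\|\div\E\|^2=\|\nabla\E\|^2+\int_{\partial\O}H|\E|^2 .
\end{equation}
If $\O$ is convex, then $\mathbf X_N(\O)\subset H^1$ and $\|\nabla\E\|^2\leq\q(\E)$.

\subsection{Shape optimisation of the spectrum: formulation and main results}
For a class of domains $\mathcal A$, we consider the scale-invariant problem
\begin{equation}\tag{$\mathcal P_k$}
\fbox{$\displaystyle m_k(\mathcal A):=\inf_{\O\in\mathcal A}J_k(\O),\qquad J_k(\O):=\Per(\O)\,\lambda_k(\O).$}
\end{equation}
Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 1.2]{HMPS}}]\label{th:old}
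$m_1(\mathcal C)>0$.
\end{theorem}

\subsubsection{The optimal lower bound}
Set $c_*:=(324\pi^5)^{1/3}\approx46.28$, and let $\mathbb B$ be the unit ball.

\begin{theorem}[Growth of the infima]\label{th:main}
For every $k\geq1$,
$$\max\Big\{\tfrac1{10}k^{2/3},\ c_*k^{2/3}-Ck^{1/3}\Big\}\leq m_k(\mathcal M)\leq m_k(\mathcal C)\leq J_k(\mathbb B)\leq c_*k^{2/3}+Ck^{1/3}.$$
Moreover, if $\O\in\mathcal M\cup\mathcal C$ and $J_k(\O)\leq J_k(\mathbb B)$, then some ball $B$ with $|B|=|\O|$ satisfies
$$|\O\triangle B|\leq Ck^{-1/6}|\O|.$$
\end{theorem}

This follows from an estimate that holds at all frequencies, with constants that do not depend on the cavity.

\begin{theorem}[Uniform counting of the eigenvalues]\label{th:count}
For all $\O\in\mathcal M\cup\mathcal C$ and all $\lambda>0$,
\begin{gather}
N_\O(\lambda)\leq 8\Per(\O)\lambda+32|\O|\lambda^{3/2},\label{eq:count}\\
\Big|N_\O(\lambda)-\frac{|\O|}{3\pi^2}\lambda^{3/2}\Big|\leq C\Per(\O)\lambda .\label{eq:weyl}
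\end{gather}
\end{theorem}

The right-hand side of \eqref{eq:weyl} has the optimal order. Indeed, for fixed $\lambda$ and small $\ell$, the Maxwell eigenvalues of $\omega\times(0,\ell)$ below $\lambda$ are the Dirichlet eigenvalues of $\omega$ \cite{CD}. Letting $\ell\to0$ and then $\lambda\to\infty$ shows that $C\geq1/(8\pi)$. The hypothesis on the curvature is also optimal.

\begin{proposition}\label{pr:sharp}
Let $k\geq1$ and $\eta>0$. The infimum of $J_k$ among smooth domains that are diffeomorphic to a ball and satisfy $H\geq-\eta\Per(\O)^{-1/2}$ is zero.
\end{proposition}

\subsubsection{Existence of optimal shapes}
It is conjectured in \cite{HMPS} that $m_1(\mathcal C)$ is not attained, and \cite{LPS} suggests that non-existence is likely for the other eigenvalues as well. This can happen for only finitely many $k$.

\begin{theorem}[Existence]\label{th:exist}
The infimum $m_k(\mathcal C)$ is attained for $k=8$, for $k=11$ and for every $k\geq13$. Minimisers of volume $|\mathbb B|$ converge to $\mathbb B$ in the Hausdorff sense as $k\to\infty$, up to translations.
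\end{theorem}

For $k<250$ the proof uses the planar P\'olya inequality from the preprint \cite{TW}. Nothing else in the paper depends on it. Planar collapse is excluded by the next estimate, which puts no restriction on the thickness profile.

\begin{theorem}[Planar collapse]\label{th:collapse}
Let $\O\in\mathcal C$ be contained in $\R^2\times(-\delta,\delta)$, and let $\omega$ be its projection on $\R^2$. Then $\lambda_k=\lambda_k(\O)$ satisfies
$$\lambda_k\geq\big(1-3\delta\sqrt{\lambda_k}-\delta^2\lambda_k\big)\lambda_k^\Dir(\omega).$$
\end{theorem}

\subsection{Plan of the paper}
Section \ref{se:count} contains the central argument and proves \eqref{eq:count}. Section \ref{se:weyl} reduces \eqref{eq:weyl} to a scalar estimate, and proves Theorem \ref{th:main} and Proposition \ref{pr:sharp}. The scalar estimate is established in Section \ref{se:scalar}. Section \ref{se:exist} deals with existence.

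\subsection{Bibliographical references}
\paragraph{Maxwell eigenvalue problems.}
Savo \cite{Savo} estimated the first Hodge eigenvalues of a convex body in terms of its John ellipsoid. As observed in \cite{LPS}, this also implies Theorem \ref{th:old}. Weyl's law for a fixed Lipschitz cavity is due to Birman and Solomyak \cite{BS}; it gives no uniformity in the cavity.

\paragraph{High eigenvalues of scalar operators.}
Convergence of perimeter-constrained minimisers to a ball was proved for the Dirichlet Laplacian by Bucur and Freitas \cite{BF} in the plane, and by van den Berg \cite{vdB} among convex sets. Farrington \cite{Far} treats the Neumann Laplacian on convex sets. Frank and Larson \cite{FL} give uniform asymptotics for Riesz means on convex sets. Deducing an asymptotically optimal shape from a uniform Weyl law and the isoperimetric inequality is the strategy of this literature.

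\paragraph{Origin of the tools.}
Lemma \ref{le:weight} is a real analogue of the twisted Bochner formula of complex analysis. The Gaussian weight in Lemma \ref{le:mono} is that of Huisken's monotonicity formula \cite{Hui}. Superharmonicity of the distance function is taken from Lewis, Li and Li \cite{LLL}. Section \ref{se:scalar} uses a positive commutator in the manner of Mourre, together with regularised determinants \cite{Simon}. The substitution in the proof of Theorem \ref{th:collapse} appears in the thin-domain analysis of \cite{HMPS}.

\subsection{Conclusion and perspectives}
The exponent $2/3$, the constant $c_*$, the order of the remainder in \eqref{eq:weyl} and the condition $H\geq0$ are all optimal. The constant $1/10$ is not, and we do not determine $m_k$ for any fixed $k$. In particular, this paper does not prove the value $m_1(\mathcal C)=2\pi j_{0,1}^2\approx36.34$ conjectured in \cite{HMPS}. It is natural to ask whether $J_k>2\pi j_{0,1}^2k^{2/3}$ on $\mathcal M$ for every $k$. Theorem \ref{th:main} gives this for all $k$ above a universal threshold.

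\section{An explicit bound on the counting function: proof of \eqref{eq:count}}\label{se:count}
Until Section \ref{se:convex} we assume that $\O\in\mathcal M$.

\subsection{A monotonicity formula}
For $\E\in\mathcal S(\O)$, let $T:=|\E|^2I-\E\otimes\E$. This is $|\E|^2$ times the projection on the plane orthogonal to $\E$. It belongs to $W^{1,1}$. Since $\E$ is solenoidal, and normal at the boundary,
\begin{equation}\label{eq:T}
(\div T)_i=\sum_j(2E_j\partial_iE_j-E_j\partial_jE_i),\qquad T\n=0\ \text{ on }\partial\O .
\end{equation}

\begin{lemma}\label{le:weight}
If $\E\in\mathcal S(\O)$ and $0\leq\tau\in C^2(\R^3)$, then
$$2\int_\O\curl\E\cdot\curl(\tau\E)\geq-\int_\O T:\nabla^2\tau .$$
\end{lemma}
\begin{proof}
Let $I_0:=\int_\O\curl\E\cdot\curl(\tau\E)$. Expanding the curl and dropping $\tau|\curl\E|^2$, we get
$$I_0\geq\int_\O\sum_{i,j}\partial_i\tau\,E_j(\partial_iE_j-\partial_jE_i).$$
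Since $\div\E=0$, we also have $I_0=\q(\E,\tau\E)$. The polarised form of \eqref{eq:gaffney} and $H\geq0$ then give
$$I_0\geq\int_\O\sum_{i,j}\partial_i\tau\,E_j\partial_iE_j .$$
By \eqref{eq:T}, the sum of the two right-hand sides is $\int\nabla\tau\cdot\div T=-\int T:\nabla^2\tau$.
\end{proof}

The next lemma says that the energy of a low-frequency field is spread out at least as much as a two-dimensional measure.

\begin{lemma}\label{le:mono}
For $\E\in\mathcal E_\lambda$, $x\in\R^3$ and $r>0$,
$$\int_{\O\cap B(x,r)}|\E|^2\leq4\lambda r^2\|\E\|^2.$$
\end{lemma}
\begin{proof}
Write $\E=\sum c_k\E_k$. For $t\geq0$, set
$$\E(t):=\sum c_ke^{t\lambda_k}\E_k,\qquad \tau_t(y):=\frac1s\exp\Big(-\frac{|y-x|^2}{4s}\Big),\qquad s:=t+\frac{r^2}4 .$$
For every unit vector $\theta$,
$$\partial_t\tau-(\Delta\tau-\partial_\theta^2\tau)=\frac{((y-x)\cdot\theta)^2}{4s^2}\,\tau\geq0 .$$
Thus $T:\nabla^2\tau\leq|\E|^2\partial_t\tau$ for any field. By \eqref{eq:weak} and Lemma \ref{le:weight},
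$$\frac{d}{dt}\int_\O\tau_t|\E(t)|^2=\int_\O\partial_t\tau\,|\E(t)|^2+2\int_\O\curl\E(t)\cdot\curl(\tau_t\E(t))\geq0 .$$
At $t=0$ we have $\tau\geq4/(er^2)$ on $B(x,r)$. At $t=1/(2\lambda)$ we have $\tau\leq2\lambda$ and $\|\E(t)\|^2\leq e\|\E\|^2$. The claim follows, since $e^2/2<4$.
\end{proof}

\begin{lemma}\label{le:point}
The density $\rho_\lambda:=\sum_{\lambda_k\leq\lambda}|\E_k|^2$ satisfies
$$\rho_\lambda(x)\leq\frac{4\lambda}{\min\{d(x),\lambda^{-1/2}\}}\qquad\text{for all }x\in\O .$$
\end{lemma}
\begin{proof}
Let $r:=\min\{d(x),\lambda^{-1/2}\}$. By the mean value property for the Helmholtz equation, the average of $\E_k$ over $B(x,r)$ is $b_k\E_k(x)$, where
$$b_k=\frac1{|\mathbb B|}\int_{\mathbb B}\cos(r\sqrt{\lambda_k}\,y_1)\,dy\geq1-\frac{r^2\lambda_k}{10}\geq0.9\qquad\text{if }\lambda_k\leq\lambda.$$
Let $\E=\sum c_k\E_k\in\mathcal E_\lambda$ have norm one. Then $\E(x)$ is the average of $\sum c_kb_k^{-1}\E_k$ over $B(x,r)$. Lemma \ref{le:mono} gives
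$$|\E(x)|^2\leq\frac3{4\pi r^3}\cdot\frac{4\lambda r^2}{0.81}\leq\frac{4\lambda}{3r}.$$
To conclude, note that $\rho_\lambda(x)=\sum_{i=1}^3\sup E_i(x)^2$, where the supremum is over such $\E$.
\end{proof}

\subsection{From the pointwise bound to the perimeter}
The bound of Lemma \ref{le:point} is not integrable near $\partial\O$. We get around this by using mean convexity a second time. By \cite{LLL}, if $\O$ is a $C^2$ domain with $H\geq0$, then $\mu:=-\Delta d$ is a non-negative Radon measure in $\O$.

\begin{lemma}\label{le:dist}
We have $\mu(\O)\leq\Per(\O)$ and $|\{0<d<r\}|\leq r\Per(\O)$ for all $r>0$. Moreover, if $0\leq f\in W^{1,1}(\O)$ is locally Lipschitz, then
\begin{equation}\label{eq:hardy}
\int_{\{0<d<r\}}f\leq\int_\O\min\{d,r\}f\,d\mu+r\int_\O|\nabla f| .
\end{equation}
\end{lemma}
\begin{proof}
For $0<\varepsilon<r$, let $\psi:=(\min\{d,r\}-\varepsilon)_+$. Testing $\mu$ against $\psi f$ gives
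$$\int\psi f\,d\mu=\int_{\{\varepsilon<d<r\}}f+\int\psi\,\nabla d\cdot\nabla f .$$
Letting $\varepsilon\to0$ yields \eqref{eq:hardy}. Now take $f=1$ and $r=2\varepsilon$, and divide by $\varepsilon$. The right-hand side tends to $\Per(\O)$, so Fatou's lemma gives $\mu(\O)\leq\Per(\O)$. The volume bound is then \eqref{eq:hardy} with $f=1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:count} for $\O\in\mathcal M$]
Take $f=\rho_\lambda$ and $r=1/(4\sqrt\lambda)$. Lemma \ref{le:point} shows that $\min\{d,r\}\rho_\lambda\leq4\lambda$. By \eqref{eq:gaffney},
$$\int_\O|\nabla\rho_\lambda|\leq2\sum_{\lambda_k\leq\lambda}\|\nabla\E_k\|\leq2\sqrt\lambda\,N_\O(\lambda).$$
Hence, by Lemma \ref{le:dist},
$$N_\O(\lambda)=\int_{\{0<d<r\}}\rho_\lambda+\int_{\{d\geq r\}}\rho_\lambda\leq4\lambda\Per(\O)+\frac12N_\O(\lambda)+16\lambda^{3/2}|\O| .\qedhere$$
\end{proof}

\subsection{Non-smooth convex domains}\label{se:convex}
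\begin{lemma}\label{le:cont}
Each $\lambda_k$ is continuous on $\mathcal C$ for the Hausdorff distance between closures.
\end{lemma}
\begin{proof}
Let $\O_j\to\O$ in $\mathcal C$. After homotheties whose ratios tend to $1$, we may assume that $\O_j\subset\O$. Each compact subset of $\O$ lies in $\O_j$ for large $j$.

On the span of $\E_1,\dots,\E_k$, choose a linear map $\E\mapsto\F\in C_c^\infty(\O)^3$ with $\|\F-\E\|_{\mathbf H(\curl)}\leq\varepsilon\|\E\|$. For large $j$, let $\nabla\phi$ be the projection of $\F$ on $\nabla H^1_0(\O_j)$. Then $\F-\nabla\phi\in\mathcal S(\O_j)$. Since $\E\perp\nabla\phi$, we have $\|\nabla\phi\|\leq\varepsilon\|\E\|$. The min-max principle gives $\limsup\lambda_k(\O_j)\leq\lambda_k(\O)$.

The first $k$ eigenfields of $\O_j$ are therefore bounded in $H^1(\O_j)$. They are also bounded in $L^6$, by a uniform cone condition. Along a subsequence, their extensions by zero converge strongly in $L^2(\O)$ and weakly in $\mathbf H_0(\curl;\O)$. The limits are orthonormal and solenoidal, so $\lambda_k(\O)\leq\liminf\lambda_k(\O_j)$.
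\end{proof}

Every convex set is a limit of smooth convex sets, with convergence of volume and perimeter. Thus $m_k(\mathcal M)\leq m_k(\mathcal C)$. Likewise, \eqref{eq:count} and \eqref{eq:weyl} pass from $\mathcal M$ to $\mathcal C$: first when $\lambda$ is not an eigenvalue, and then for all $\lambda$ by right continuity.

\section{The optimal constant: proofs of \eqref{eq:weyl}, Theorem \ref{th:main} and Proposition \ref{pr:sharp}}\label{se:weyl}
In the first two subsections, $\O\in\mathcal M$ and $M:=\Per(\O)$.

\subsection{The boundary layer}
The space $\mathbf X_N(\O)$ is the sum of $\mathcal S(\O)$ and $\{\nabla\phi:\phi\in H^1_0,\ \Delta\phi\in L^2\}$. This sum is orthogonal both in $L^2$ and for $\q$. The eigenfields of $\q$ are therefore the $\E_k$ and the fields $\nabla\phi_k/\sqrt{\lambda_k^\Dir}$, where the $\phi_k$ are orthonormal Dirichlet eigenfunctions.

\begin{lemma}\label{le:layer}
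Let $\mathcal F\subset\mathbf X_N(\O)$ be a subspace whose elements vanish on $\{d>4\}$ and satisfy $\q(\F)\leq2\|\F\|^2$. Then $\dim\mathcal F\leq CM$.
\end{lemma}
\begin{proof}
The spectral projector of $\q$ on $[0,4]$ retains at least half of $\|\F\|^2$ for each $\F\in\mathcal F$. Summing over an orthonormal family in $\mathcal F$ and using Bessel's inequality, we obtain
$$\dim\mathcal F\leq2\int_{\{0<d\leq4\}}\Big(\rho_4+\sum_{\lambda_k^\Dir\leq4}\frac{|\nabla\phi_k|^2}{\lambda_k^\Dir}\Big).$$

Consider the gradients first. For $\lambda_k^\Dir\leq4$, Caccioppoli's inequality gives $\int_{\{d\leq4\}}|\nabla\phi_k|^2\leq C\int_{\{d<5\}}\phi_k^2$. The Dirichlet heat kernel is dominated by the free one, so $\sum_{\lambda_k^\Dir\leq t}\phi_k^2\leq Ct^{3/2}$. A dyadic summation gives $\sum_{\lambda_k^\Dir\leq4}\phi_k^2/\lambda_k^\Dir\leq C$. By Lemma \ref{le:dist}, the gradients contribute at most $CM$.

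Lemmas \ref{le:point} and \ref{le:dist} give $\int_{\{1/16\leq d\leq4\}}\rho_4\leq CM$. Let $\zeta$ be a Lipschitz function of $d$, equal to $1$ for $d\leq1/16$ and to $0$ for $d\geq1/8$, with $0\leq\zeta\leq1$. It remains to bound $X:=\int\zeta^2\rho_4$. By \eqref{eq:gaffney} and the eigenvalue equation,
$$\sum_{\lambda_k\leq4}\|\nabla(\zeta\E_k)\|^2\leq\sum_{\lambda_k\leq4}\q(\zeta\E_k)\leq4X+\int|\nabla\zeta|^2\rho_4\leq4X+CM .$$
Apply \eqref{eq:hardy} with $r=1/8$ and $f=\zeta^2\rho_4=\sum|\zeta\E_k|^2$. This gives $X\leq16M+\frac14\sqrt{X(4X+CM)}$, whence $X\leq CM$.
\end{proof}

\subsection{Reduction to a scalar estimate}
Let $P:=-\Delta-1$ on $L^2(\R^3)$. For a real potential $a$, let $\nu(a)$ be the number of negative eigenvalues of $P+a$. Let $\Phi:=c\jp{\cdot}^{-5}$ be normalised to have integral one. The following proposition is proved in Section \ref{se:scalar}.

\begin{proposition}\label{pr:scalar}
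Let $M>0$, let $U\subset\R^3$ be a bounded set with $\Per(U)\leq M$, and put $W:=\Phi*\one_{U^c}$. Suppose that $a_*$ is real, with $|a_*|\leq C_0W$ and $\|a_*-2W\|_{L^1}\leq C_0M$. Then
$$\Big|\nu(a_*)-\frac{|U|}{6\pi^2}\Big|\leq C(C_0)\,M .$$
\end{proposition}

\begin{proof}[Proof of \eqref{eq:weyl}]
By scaling and by one-sided limits in $\lambda$, it suffices to count the eigenvalues in $[0,1)$. Let $N$, $N^\Dir$ and $N^\q=N+N^\Dir$ be the counts for the Maxwell operator, the Dirichlet Laplacian and $\q$.

Let $L:=\{2\leq d<4\}$. Choose Lipschitz functions with $\zeta_1^2+\zeta_2^2=1$, $\zeta_1=0$ on $\{d\leq2\}$, $\zeta_2=0$ on $\{d\geq4\}$ and $|\nabla\zeta_1|^2+|\nabla\zeta_2|^2\leq\one_L$. On $\R^3$, define
$$a_-:=2\cdot\one_{\{d<2\}}-\one_L,\qquad a_+:=2\cdot\one_{\{d<4\}} .$$
For $\F\in\mathbf X_N(\O)$ and $u\in H^1(\R^3)$, the IMS localisation formula gives
\begin{align*}
\q(\F)-\|\F\|^2&\geq\int\big(|\nabla(\zeta_1\F)|^2+(a_--1)|\zeta_1\F|^2\big)+\q(\zeta_2\F)-2\|\zeta_2\F\|^2,\\
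\int\big(|\nabla u|^2+(a_+-1)u^2\big)&\geq\|\nabla(\zeta_1u)\|^2-\|\zeta_1u\|^2 .
\end{align*}
Note that $\zeta_1u\in H^1_0(\O)$ and $H_0^1(\O)^3\subset\mathbf X_N(\O)$. The min-max principle and Lemma \ref{le:layer} yield
\begin{equation}\label{eq:sandwich}
3\nu(a_+)\leq3N^\Dir\leq N^\q\leq3\nu(a_-)+CM .
\end{equation}

By the coarea formula and Lemma \ref{le:dist}, there is $t\in(1/2,1)$ such that $U:=\{d>t\}$ has perimeter at most $2M$. Also $|\O\setminus U|\leq M$. The complement of $U$ contains the ball of radius $1/2$ around each point outside $\O$. Hence $W\geq c$ on $\{d<4\}$, and $|a_\pm|\leq CW$. Finally, $\|W-\one_{U^c}\|_{L^1}\leq CM$, so $\|a_\pm-2W\|_{L^1}\leq CM$.

Proposition \ref{pr:scalar} gives $\nu(a_\pm)=|\O|/(6\pi^2)+O(M)$. By \eqref{eq:sandwich}, $N=N^\q-N^\Dir=|\O|/(3\pi^2)+O(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $\O\in\mathcal M\cup\mathcal C$ and $J:=J_k(\O)$. By the isoperimetric inequality, $\iota:=6\sqrt\pi\,|\O|\Per(\O)^{-3/2}\leq1$. Inequality \eqref{eq:count} shows that $\lambda_1>0$ and that
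$$k\leq8J+3.01\,J^{3/2}.$$
If $J\leq k^{2/3}/10$, the right-hand side is less than $0.9k$. Hence $J>k^{2/3}/10$.

Since $N_\O(\lambda_k-0)<k\leq N_\O(\lambda_k)$, inequality \eqref{eq:weyl} gives
\begin{equation}\label{eq:iota}
\big|k-\iota\,(J/c_*)^{3/2}\big|\leq CJ .
\end{equation}
If $J\leq c_*k^{2/3}$, it follows that $(J/c_*)^{3/2}\geq k-Ck^{2/3}$. So in all cases $J\geq c_*k^{2/3}-Ck^{1/3}$. For the ball, $\iota=1$. Then \eqref{eq:iota} gives first $J\leq Ck^{2/3}$, and next $J\leq c_*k^{2/3}+Ck^{1/3}$.

Finally, if $J\leq J_k(\mathbb B)$, then \eqref{eq:iota} gives $\iota\geq1-Ck^{-1/3}$. The quantitative isoperimetric inequality \cite{FMP} provides a ball with $|B|=|\O|$ and $|\O\triangle B|\leq C|\O|(\iota^{-2/3}-1)^{1/2}$. This proves the last assertion for large $k$, and it is trivial for bounded $k$.\qed

\subsection{Proof of Proposition \ref{pr:sharp}}
Choose $u_1,\dots,u_k\in C_c^\infty(\{x\in\R^2:|x|<1/2\})$ with disjoint supports, such that $u_i=1$ near a closed disc $D_i$. Given $\delta>0$, let $h$ be a smooth positive function on the unit disc with the following properties:
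$$h=\sqrt{1-|x|^2}\ \text{ for }|x|\geq\tfrac12,\qquad h=1\ \text{ near each }\operatorname{supp}\nabla u_i,\qquad h=\delta\ \text{ on each }D_i .$$
The domain $\O_\varepsilon:=\{(x,z):|x|<1,\ |z|<\varepsilon h(x)\}$ is smooth and diffeomorphic to a ball. It coincides with an ellipsoid where $|x|\geq1/2$. As $\varepsilon\to0$, we have $H\geq-O(\varepsilon)$ and $\Per(\O_\varepsilon)\to2\pi$.

For $u$ in the span of the $u_i$, the field $\F:=u\nabla(z/h)$ is normal at the boundary, and $\|\curl\F\|^2=2\varepsilon\int|\nabla u|^2$. For any $\phi\in H_0^1(\O_\varepsilon)$, we have $\int(F_3-\partial_z\phi)\,dz=2\varepsilon u$. By Cauchy--Schwarz, $\|\F-\nabla\phi\|^2\geq2\varepsilon\int u^2/h$. Projecting these fields on $\mathcal S(\O_\varepsilon)$, we obtain
$$\lambda_k(\O_\varepsilon)\leq\delta\max_i\frac{\|\nabla u_i\|^2}{|D_i|}.$$
It suffices to take first $\delta$ and then $\varepsilon$ small.\qed

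\section{The scalar estimate: proof of Proposition \ref{pr:scalar}}\label{se:scalar}
In this section, constants may depend on $C_0$. We express $\nu(a_*)$ as the argument of a determinant, and follow this argument along a path of absorbing potentials.

\subsection{A path of potentials}
Put $w:=1-W=\Phi*\one_U$ and $\chi:=\sqrt{Ww}$. Note that $\inf W>0$ and $\int w=|U|$. We have $|\nabla\Phi|\leq5\Phi$, $\Phi(x)\leq C\jp{x-y}^5\Phi(y)$ and $|(U+z)\setminus U|\leq M|z|$. These imply
\begin{equation}\label{eq:W}
|\nabla W|\leq10\chi^2,\qquad\chi(x)\leq C\jp{x-y}^5\chi(y),\qquad\int W(x)w(x+z)\,dx\leq CM\jp z .
\end{equation}
In particular $\|\chi\|^2\leq CM$ and $|W(x)-W(y)|\leq C\jp{x-y}^{11}\chi(x)\chi(y)$. Hence, for a fixed Fourier multiplier $\psi\in C_c^\infty(\R^3)$ and any Lipschitz function $F$ on $[0,1]$,
\begin{equation}\label{eq:comm}
\|\chi\,\psi(D)u\|\leq C\|\chi u\|,\qquad\int|v|\,\big|[\psi(D),F(W)]u\big|\leq C\operatorname{Lip}(F)\|\chi u\|\,\|\chi v\| .
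\end{equation}

Let $\mathcal K$ be the convex set of potentials $a=\sigma+V$, with $\sigma\in\mathbb C$, $V\in L^1\cap L^\infty$ and $\sup\Im a<0$. For $a\in\mathcal K$, set
$$G:=(P+a)^{-1},\qquad R:=(P+\sigma)^{-1},\qquad\kappa:=\sqrt{\sigma-1}\quad(\Re\kappa>0).$$
The operator $R$ is the convolution with $R(z)=e^{-\kappa|z|}/(4\pi|z|)$. The kernel of $G$ is symmetric. We also put
$$g(x):=\int R(x-y)V(y)G(y,x)\,dy .$$
Our path in $\mathcal K$ has two legs:
\begin{align*}
\text{(I)}\quad&a=\sigma W,&&\sigma=-is,&&0<s\leq1;\\
\text{(II)}\quad&a=\sigma W-i\tau\chi^2,&&\sigma=2\tau-i(1-\tau),&&0\leq\tau<1 .
\end{align*}
On (II) we set $s:=1$. On both legs, $|a|\leq CsW$, and $a$ is a $Cs$-Lipschitz function of $W$. Moreover, if $(P+a)u=f$, then
\begin{equation}\label{eq:coer}
s\int W|u|^2\leq C\int|f||u| .
\end{equation}
On (I), and on (II) for $\tau\leq3/4$, this follows by multiplying by $\bar u$ and taking imaginary parts. For $\tau\geq3/4$, the same computation bounds $\int\chi^2|u|^2$. We then multiply by $W\bar u$ and take real parts. By \eqref{eq:W} and $W^2=W-\chi^2$, this gives $\int((2\tau-1)W-C\chi^2)|u|^2\leq\int|f||u|$, and \eqref{eq:coer} follows.

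\subsection{Estimates on the Green function}
Let $\Gamma(z):=e^{-|z|}/(4\pi|z|)$. The resolvent identity gives $G(\cdot,x)=\Gamma(\cdot-x)+u^x$, where $u^x\in H^2$ solves
$$(P+a)u^x=f:=(2-a)\Gamma(\cdot-x).$$
Write $1=\psi_0+\sum_\theta\psi_\theta^2$, where $\theta$ ranges over $\pm e_1,\pm e_2,\pm e_3$. Here each $\psi_\theta$ is smooth, real and compactly supported in $\{\xi\cdot\theta>1/2,\ |\xi|^2<9/8\}$, and $\psi_0$ vanishes near the unit sphere. Put
$$u^x_\theta:=\psi_\theta(D)u^x,\qquad\gamma(x):=\sqrt s\,\|\chi u^x\|,\qquad t_-:=\max\{-t,0\}.$$

\begin{lemma}\label{le:green}
Along the path,
\begin{equation}\label{eq:green}
\|u^x\|_{L^\infty}\leq C,\qquad s\int W(y)|G(y,x)|^2dy\leq C,\qquad\int W\gamma^2\leq CM .
\end{equation}
Moreover, the $L^2$ and $L^\infty$ norms of $u_\theta^x$ on the plane $\{y:(y-x)\cdot\theta=t\}$ are at most $C(\jp{t_-}^{-5}+\gamma(x))$.
\end{lemma}
\begin{proof}
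We may take $x=0$ and $\theta=e_1$, and we drop the superscript. We have
$$(P+a)u_\theta=\psi_\theta(D)f+[a,\psi_\theta(D)]u .$$
Fix a real Schwartz function $\beta$ on $\R$ with $\beta(0)=1$ and $\operatorname{supp}\hat\beta\subset[-1/4,1/4]$. Set
$$\varphi(y):=\int_{y_1}^\infty\beta(r-t)^2dr,\qquad v(y):=\beta(y_1-t)u_\theta(y).$$
The Fourier transform of $v$ is supported in a fixed compact subset of $\{\xi_1\geq1/4\}$. Hence
$$-\Im\int\varphi\bar u_\theta(P+a)u_\theta\geq\Im\int\bar v\,\partial_1v\geq\frac14\|v\|^2 .$$
The function $\psi_\theta(D)f$ decays faster than any power, uniformly along the path. Thus $\int\varphi|\psi_\theta(D)f|\leq C\jp{t_-}^{-10}$. Together with \eqref{eq:comm}, this gives
\begin{equation}\label{eq:oneway}
\|v\|^2\leq C\jp{t_-}^{-10}\|u\|_{L^\infty}+C\gamma^2 .
\end{equation}
On $\{y_1=t\}$ we have $v=u_\theta$. By Bernstein's inequality, the $L^2$ and $L^\infty$ norms of $v$ on this plane are at most $C\|v\|$.

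By \eqref{eq:coer}, $\gamma^2\leq s\int W|u|^2\leq C\|u\|_{L^\infty}$. So $\|u_\theta\|^2_{L^\infty}\leq C\|u\|_{L^\infty}$. Since $\psi_0/(|\xi|^2-1)\in L^2$, we also have
$$\|\psi_0(D)u\|_{L^\infty}\leq C\|f-au\|\leq C+C\|u\|_{L^\infty}^{1/2}.$$
Summing, we get $\|u\|_{L^\infty}\leq C+C\|u\|_{L^\infty}^{1/2}$, so $\|u\|_{L^\infty}\leq C$. The second bound in \eqref{eq:green} now follows from \eqref{eq:coer}, and the bound on planes from \eqref{eq:oneway}. Finally, by the symmetry of $G$,
$$\int W\gamma^2\leq2s\int\chi(y)^2\int W(x)\big(|G(x,y)|^2+\Gamma(x-y)^2\big)dx\,dy\leq C\|\chi\|^2\leq CM .\qedhere$$
\end{proof}

\begin{lemma}\label{le:g}
Along the path, $\int W|g|\leq CMs^{-1/2}$. On {\rm(II)}, we also have $|g|\leq C$.
\end{lemma}
\begin{proof}
On (II), we have $\Re\kappa\geq c$, $|V|\leq Cw$ and $|G(y,x)|\leq C(1+|x-y|^{-1})$. Both claims follow, using \eqref{eq:W}.

On (I), $V=isw$ and $\|R\|^2\leq C/s$. The part $\Gamma$ of $G$ contributes at most $CMs$, by \eqref{eq:W}. We are left with
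$$s\int W(x)\Big|\int wR(\cdot-x)\,u^x\Big|\,dx .$$
Insert $u^x=\psi_0(D)u^x+\sum_\theta\psi_\theta(D)u_\theta^x$. Move each multiplier onto $wR(\cdot-x)$, and commute it with $w$. By \eqref{eq:comm} and \eqref{eq:green}, the commutators contribute at most
$$Cs\int W(x)\|\chi R(\cdot-x)\|\,\|\chi u^x\|\,dx\leq C\big(s\|\chi\|^2\|R\|^2\big)^{1/2}\Big(\int W\gamma^2\Big)^{1/2}\leq CM .$$
The function $\psi_0/(|\xi|^2-1-is)$ is bounded in $H^3$, so $\int\jp z|\psi_0(-D)R|\leq C$. By \eqref{eq:W}, the term with $\psi_0$ contributes at most $CMs$.

It remains to treat $R_\theta:=\psi_\theta(-D)R$. Take $\theta=e_1$ and write $z=(t,z')$. On the support of $\psi_\theta(-\xi)$, we factor
$$|\xi|^2-1-is=(\xi_1-\eta)(\xi_1+\eta),\qquad\eta:=\sqrt{1-|\xi'|^2+is}.$$
There $\eta$ is smooth, $\Im\eta\geq cs$ and $|\xi_1-\eta|\geq1/2$. The partial Fourier transform of $R_\theta$ in $z'$ is thus the convolution in $t$ of $-i\one_{\{t<0\}}e^{-it\eta}$ with a Schwartz function. The latter is uniformly bounded in the Schwartz space, together with its derivatives in $\xi'$. Put
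$$m(t):=\jp t^{-5}\ \text{ for }t>0,\qquad m(t):=\jp{st}^{-5}\ \text{ for }t\leq0 .$$
For $j\leq3$, the derivatives of order $j$ in $\xi'$ of this partial Fourier transform are bounded by $C\jp t^jm(t)$. By Plancherel's theorem and Cauchy--Schwarz,
$$\int\jp z|R_\theta(t,z')|\,dz'\leq C\jp t^3m(t),\qquad\int\jp z|R_\theta(t,z')|^2dz'\leq C\jp t\,m(t)^2 .$$
For $p=1,2$, let $A_p(x,t)$ be the $L^p$ norm of $w(x+\cdot)R_\theta$ on the plane $\{z_1=t\}$. By \eqref{eq:W},
$$\int WA_1\,dx\leq CM\jp t^3m(t),\qquad\int WA_2^2\,dx\leq CM\jp t\,m(t)^2 .$$
By Lemma \ref{le:green}, the contribution of $R_\theta$ is at most
\begin{align*}
Cs\iint W(x)\big(A_1\jp{t_-}^{-5}+A_2\gamma(x)\big)dx\,dt&\leq CMs\int\big(\jp t^3\jp{t_-}^{-5}+\jp t^{1/2}\big)m(t)\,dt\\
&\leq CMs^{-1/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Conclusion of the proof}
The operator $VR$ is Hilbert--Schmidt. Using the regularised determinant \cite[Chapter 9]{Simon}, define
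$$\mathcal D(a):={\det}_2(1+VR)\exp\Big(-\frac\kappa{4\pi}\int V\Big).$$
This does not vanish on $\mathcal K$, because $1+VR=(P+a)R$ is invertible. Let $\Theta$ be its continuous argument on $\mathcal K$, normalised by $\Theta=0$ when $V=0$. Along a smooth path,
$$(\log{\det}_2(1+VR))^{\textstyle\cdot}=-\Tr(\dot VR\,VG)+\dot\sigma\Tr\big(VR\,(R-G)\big).$$
Since $\int R(z)^2dz=1/(8\pi\kappa)$, we deduce that
\begin{equation}\label{eq:der}
(\log\mathcal D)^{\textstyle\cdot}=-\int\dot a\,g-\frac\kappa{4\pi}\int\dot V .
\end{equation}

\paragraph{Along the path.}
As $s\to0$ on (I), the Hilbert--Schmidt norm of $VR$ tends to zero, and $\Theta\to0$. On both legs, $|\dot a|\leq CW$ and $\int\dot V=-\dot\sigma|U|+O(M)$. The bound of Lemma \ref{le:g} is integrable in $s$. The number $\kappa$ moves from $-i$ to $1$. Integrating \eqref{eq:der}, we find that the potential $a_\tau$ of (II) satisfies
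\begin{equation}\label{eq:theta}
\Theta(a_\tau)=\frac{|U|}{6\pi}\Im\big(1-(-i)^3\big)+O(M)=-\frac{|U|}{6\pi}+O(M)
\end{equation}
for $\tau$ close to $1$.

\paragraph{Removing the absorption.}
Let $\varepsilon:=1-\tau$ and
$$Q:=\tau a_*-i\varepsilon-a_\tau=\tau(a_*-2W+i\chi^2)-i\varepsilon w .$$
For $\varepsilon$ small, $|Q|\leq CW$ and $\|Q\|_{L^1}\leq CM$. With $G$ and $g$ taken at $a_\tau$, the product rule for $\det_2$ gives
$$\mathcal D(a_\tau+rQ)=\mathcal D(a_\tau)\,{\det}_2(1+rQG)\,e^{rb},\qquad b:=-\int Q\Big(g+\frac\kappa{4\pi}\Big),$$
for $0\leq r\leq1$. Here $b=O(M)$ by Lemma \ref{le:g}, and $a_\tau+rQ\in\mathcal K$.

Let $z_j$ be the nonzero eigenvalues of $QG$. They are also those of $Q|Q|^{-1/2}G|Q|^{1/2}$. By Weyl's inequality and \eqref{eq:green},
$$\sum|z_j|^2\leq\iint|Q(x)|\,|G(x,y)|^2|Q(y)|\,dx\,dy\leq CM .$$
As $r$ goes from $0$ to $1$, the argument of ${\det}_2(1+rQG)$ changes by $\sum(\operatorname{Arg}(1+z_j)-\Im z_j)$. Each term is $O(|z_j|^2)$. Therefore
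\begin{equation}\label{eq:theta2}
\Theta(\tau a_*-i\varepsilon)=\Theta(a_\tau)+O(M).
\end{equation}

\paragraph{Counting the eigenvalues.}
Adding a small positive multiple of $e^{-|x|^2}$ to $a_*$ does not change $\nu(a_*)$, and makes $P+a_*$ invertible. We assume that this was done at the outset.

The function $z\mapsto\mathcal D(a_*+z)$ is holomorphic for $\Re z>-1$, and real on the real axis. Its logarithmic derivative is $\Tr(G-R)$. So it has exactly $\nu(a_*)$ positive zeros, counted with multiplicity. For large real $z$, the operator $VR$ is small and $\Theta(a_*+z-i0)=0$. As $z$ decreases to $0$ below the real axis, each zero contributes $-\pi$. Hence $\Theta(a_*-i0)=-\pi\nu(a_*)$.

Since $\mathcal D(a_*)\neq0$, this is also the limit of $\Theta(\tau a_*-i\varepsilon)$ as $\tau\to1$. The proposition follows from \eqref{eq:theta} and \eqref{eq:theta2}.\qed

\section{Existence of optimal shapes: proofs of Theorems \ref{th:collapse} and \ref{th:exist}}\label{se:exist}
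\subsection{Planar collapse: proof of Theorem \ref{th:collapse}}
Let $h(x)$ be the length of the vertical chord of $\O$ above $x\in\omega$. It is a positive concave function. To a field $\F$, associate
$$u(x):=\int F_3(x,z)\,dz,\qquad v:=u/\sqrt h .$$
Then $\|v\|\leq\|\F\|$. If $\F\in C_c^\infty(\O)^3$, then $\partial_iu=\int(\partial_iF_3-\partial_3F_i)\,dz$ for $i=1,2$. By Cauchy--Schwarz and the concavity of $\log h$,
$$\|\curl\F\|^2\geq\int_\omega\frac{|\nabla u|^2}h\geq\int_\omega|\nabla v|^2+\frac12\int_\omega\nabla(v^2)\cdot\nabla\log h\geq\|\nabla v\|^2 .$$
By density, $\F\mapsto v$ maps $\mathbf H_0(\curl;\O)$ into $H_0^1(\omega)$, with the same inequality.

Now let $\F=\E$ be a field of norm one in the span of $\E_1,\dots,\E_k$. Then $\|\nabla\E\|^2\leq\lambda_k$. Poincar\'e's inequality on each chord gives
$$\|E_3\|^2-\|v\|^2\leq\frac{4\delta^2}{\pi^2}\|\partial_3E_3\|^2\leq\delta^2\lambda_k .$$
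By \eqref{eq:T}, which also holds on convex domains,
$$\|E_1\|^2+\|E_2\|^2=\int_\O T_{33}=-\int_\O z\,(\div T)_3\leq3\delta\sqrt{\lambda_k}.$$
Thus $\|v\|^2\geq1-3\delta\sqrt{\lambda_k}-\delta^2\lambda_k$ and $\|\nabla v\|^2\leq\lambda_k$. If this lower bound is positive, the map $\E\mapsto v$ is injective on the span, and the min-max principle concludes the proof. Otherwise there is nothing to prove.\qed

\subsection{Proof of Theorem \ref{th:exist}}
\paragraph{A criterion for existence.}
Let $\Lambda_k:=2\inf_\omega|\omega|\lambda_k^\Dir(\omega)$, where the infimum is over bounded convex planar domains. We claim that $m_k(\mathcal C)$ is attained whenever $m_k(\mathcal C)<\Lambda_k$.

Take a minimising sequence $\O_j$ of diameter one. By Blaschke's theorem, up to translations and extraction, it converges to a compact convex set $K$ of diameter one.

If $K$ is a segment, then $J_k(\O_j)\geq J_1(\O_j)\to\infty$ by \cite[Theorem 1.4]{HMPS}. This is impossible.

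If $\dim K=2$, let $\omega_j$ be the projection of $\O_j$ on the plane of $K$. Then $\Per(\O_j)\geq2|\omega_j|$, and $|\omega_j|$ has a positive limit. So $\lambda_k(\O_j)$ is bounded. Theorem \ref{th:collapse} gives $\liminf J_k(\O_j)\geq\Lambda_k$, which is again impossible.

Hence $\dim K=3$, and the interior of $K$ is a minimiser by Lemma \ref{le:cont}.

\paragraph{Competitors.}
The Li--Yau inequality \cite{LY} gives $|\omega|\lambda_k^\Dir(\omega)\geq2\pi k$, so $\Lambda_k\geq4\pi k$. Tang and Wang \cite{TW} prove that $|\omega|\lambda_k^\Dir(\omega)>4\pi k$ for every bounded simply connected planar domain, so $\Lambda_k\geq8\pi k$.

For the unit cube, $N(\pi^2r^2)$ is one quarter of the number of points of $\mathbb Z^3$ that have norm at most $r$ and lie on no coordinate axis \cite{CD}. Therefore
$$N(\pi^2r^2)\geq f(r):=\frac\pi3\Big(r-\frac{\sqrt3}2\Big)^3-\frac32r-\frac14\qquad(r\geq1),$$
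and $f(r)/r^2$ is increasing.
\begin{itemize}
\item We have $f(7.2)>255>7.2^2/0.21$. For $k\geq250$, the choice $r^2=0.21k$ gives $J_k\leq1.26\pi^2k<4\pi k$. This range does not need \cite{TW}.
\item We have $f(4.8)>56>4.8^2/0.42$. For $k\geq55$, the choice $r^2=0.42k$ gives $J_k\leq2.52\pi^2k<8\pi k$.
\item A direct count gives $\lambda_{26}=9\pi^2$, $\lambda_{38}=11\pi^2$ and $\lambda_{58}=14\pi^2$. Hence $J_k<8\pi k$ for $24\leq k\leq58$.
\end{itemize}
For the unit ball, let $\Psi_\ell(t):=tj_\ell(t)$, where $j_\ell$ is the spherical Bessel function and $\ell\geq1$. The square of each positive zero of $\Psi_\ell$ or $\Psi_\ell'$ contributes $2\ell+1$ eigenvalues \cite{CD}. The first zeros of $\Psi_1'$, $\Psi_2'$, $\Psi_1$, $\Psi_3'$ and $\Psi_2$ are less than $2.75$, $3.88$, $4.5$, $5$ and $6$, respectively. So
$$\lambda_8<16,\qquad\lambda_{11}<21,\qquad\lambda_{18}<25,\qquad\lambda_{23}<36 .$$
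It follows that $J_k(\mathbb B)=4\pi\lambda_k<8\pi k$ for $k=8$, $k=11$ and $13\leq k\leq23$. The criterion thus applies to all the indices in the statement.

Finally, a minimiser satisfies $J_k\leq J_k(\mathbb B)$. By Theorem \ref{th:main}, suitable translates of the normalised minimisers converge to $\mathbb B$ in $L^1$. For convex sets, this implies Hausdorff convergence.\qed

\end{document}
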